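\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title[Large normal ccc spaces]{Large normal ccc spaces of countable tightness and pseudocharacter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in ZFC, arbitrarily large normal ccc spaces of countable tightness and countable pseudocharacter. This gives a negative answer to the 1978 question of Bell, Ginsburg and Woods whether $|X| \leq 2^{wL(X)t(X)\psi(X)}$ for every normal space $X$. The examples can be taken either collectionwise normal and Fr\'echet, or perfectly normal with a $G_\delta$-diagonal. We also show that every normal space is a closed subspace of a normal ccc space with the same tightness and pseudocharacter.
\end{abstract}

\maketitle

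\section{Introduction}

The \emph{weak Lindel\"of number} $wL(X)$ of a space $X$ is the least infinite cardinal $\kappa$ such that every open cover of $X$ has a subfamily of cardinality at most $\kappa$ whose union is dense. When $wL(X)=\omega$, the space is called \emph{weakly Lindel\"of}.

Both Lindel\"of spaces and spaces with the countable chain condition (ccc) are weakly Lindel\"of, so $wL(X)$ is a natural tool for unifying cardinal inequalities. Bell, Ginsburg and Woods \cite{BGW} proved in 1978 that $|X| \leq 2^{wL(X)\chi(X)}$ for every normal space $X$. For normal spaces this contains Arhangel'skii's inequality $|X| \leq 2^{L(X)\chi(X)}$ as well as the Hajnal--Juh\'asz inequality $|X| \leq 2^{c(X)\chi(X)}$.

In Arhangel'skii's inequality the character can be replaced by the product of the tightness $t(X)$ and the pseudocharacter $\psi(X)$ (see \cite{Ju}). Bell, Ginsburg and Woods asked whether their theorem admits the same improvement, that is, whether
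\begin{equation} \label{BGWineq}
|X| \leq 2^{wL(X)t(X)\psi(X)}
\end{equation}
for every normal space $X$. They showed that \eqref{BGWineq} can fail for a zero-dimensional space. In 1984 Shakhmatov \cite{Sh} and Uspenskii \cite{Us} found arbitrarily large Tychonoff ccc spaces with a $G_\delta$-diagonal, and Uspenskii's spaces are also Fr\'echet. In the positive direction, Bella and Carlson \cite{BC} proved \eqref{BGWineq} for regular spaces with a $\pi$-base of sets with compact closure. They also proved that a normal, weakly Lindel\"of, sequential space of character at most $\mathfrak{c}$ has cardinality at most $\mathfrak{c}$. Bella, Carlson and Gotchev \cite{BCG} obtained a Hausdorff version of the first of these results and recorded the question for normal spaces as still open.

We answer it in the negative, in ZFC. In fact, there is no bound at all on the cardinality of normal ccc spaces of countable tightness and countable pseudocharacter.

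Our starting point is the way in which Leiderman, Spadaro and Todorcevic \cite[Lemma 2]{LST} produce $\sigma$-disjoint $\pi$-bases in infinite powers. At stage $n$ they list the finitely supported objects living on an initial block of coordinates, and give each of them its own label on the remaining coordinates. The labels keep apart the objects of a single stage, while all stages together remain dense. Related devices appear in \cite{Am}, \cite{Us} and \cite{JS}. The difficulty for us is to reconcile such a labelling with normality, and we do this in two ways.

First we replace the cellular family of labels by a first-countable space of ordinals, and make each object a continuous function of its label. This yields dense subspaces of Cantor cubes which have $G_\delta$ points and whose countable powers are collectionwise normal and Fr\'echet. Then we keep the labels discrete, but take as objects the Boolean functions of finitely many earlier labels. This embeds any normal space as a closed subspace of a normal ccc space, without raising tightness or pseudocharacter. In particular we get perfectly normal counterexamples to \eqref{BGWineq} with a $G_\delta$-diagonal. In the last section we explain why the features of the two examples cannot be merged.

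Throughout, normal spaces are $T_1$ and cardinal functions take infinite values. Our terminology follows \cite{En} and \cite{Ju}.

\section{Normal dense subspaces of Cantor cubes}

We begin with a continuous version of the labelling argument of \cite{LST}. Concatenation of sequences is denoted by ${}^\frown$.

\begin{lemma} \label{LemLabel}
Let $G$ be a Hausdorff space, let $e \in G$ and let $Y$ be a closed subspace of $G$. Let $\varphi_n: Y^n \to G$, for $n \geq 1$, be continuous maps whose ranges increase with $n$ and cover $G$. Define $\Phi_n: (Y^n)^n \to G^\omega$ by
$$\Phi_n(y_1, \dots, y_n)=(\varphi_n(y_1), \dots, \varphi_n(y_n))^\frown y_1{}^\frown \cdots {}^\frown y_n{}^\frown (e,e,\dots).$$
Let $X_n$ be the range of $\Phi_n$ and let $X=\bigcup_{n \geq 1} X_n$. Then:
\begin{enumerate}
\item $X$ is dense in $G^\omega$.
\item $X_n$ is closed in $G^\omega$ and homeomorphic to $Y^{n^2}$.
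\item If $\psi(Y)=\omega$ then $\psi(X)=\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $g_1, \dots, g_k \in G$, take $n \geq k$ such that all of them lie in the range of $\varphi_n$. Then some point of $X_n$ begins with $g_1, \dots, g_k$. This proves (1).

Up to the order of the coordinates, $X_n$ is the product of a singleton with the graph of a continuous map from $Y^{n^2}$ to $G^n$. The graph is homeomorphic to $Y^{n^2}$. It is closed because $G$ is Hausdorff and $Y$ is closed in $G$. This proves (2).

Finally, suppose that $\psi(Y)=\omega$ and let $x \in X$. By (2), each set $X_n \setminus \{x\}$ is an $F_\sigma$ in $X_n$, and hence in $X$. So their union $X \setminus \{x\}$ is an $F_\sigma$ in $X$.
\end{proof}

We now choose $G$ and $Y$. Fix an infinite cardinal $\kappa$ and let $I=\{\xi: \xi \leq \kappa\}$. We view $2^I$ as a compact group under coordinatewise addition modulo $2$. For $\alpha \leq \kappa+1$, let $u_\alpha \in 2^I$ be the characteristic function of $\{\xi: \xi<\alpha\}$. Put
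$$S=\{\alpha \leq \kappa+1: \operatorname{cf}(\alpha) \leq \omega\}, \qquad Y=\{u_\alpha: \alpha \in S\}.$$
Here $S$ includes $0$ and the successor ordinals up to $\kappa+1$. Let $G$ be the subgroup of $2^I$ generated by $Y$, that is, the set of all finite sums of elements of $Y$.

\begin{lemma} \label{LemGroup}
$G$ is dense in $2^I$, and $Y$ is a closed first-countable subspace of $G$ of cardinality $\kappa$.
\end{lemma}

\begin{proof}
Let $\xi_1<\dots<\xi_n$ be elements of $I$. The restrictions of the functions $u_{\xi_1+1}, \dots, u_{\xi_n+1}$ to $\{\xi_1, \dots, \xi_n\}$ form a triangular basis of the vector space $2^{\{\xi_1, \dots, \xi_n\}}$. Hence $G$ is dense.

The map $\alpha \mapsto u_\alpha$ is a continuous injection of the compact ordinal space $[0,\kappa+1]$ into $2^I$. So its range $C$ is closed in $2^I$, and $Y$ is homeomorphic to the subspace $S$ of $[0,\kappa+1]$. This subspace is first-countable and has cardinality $\kappa$.

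It remains to check that $C \cap G=Y$. Let $\alpha \leq \kappa$ have uncountable cofinality. Every element of $Y$ is constant on an interval $(\beta, \alpha]$ with $\beta<\alpha$, and so the same holds for every element of $G$. It fails for $u_\alpha$, so $u_\alpha \notin G$.
\end{proof}

Call a set $A \subset I$ \emph{admissible} if it is countable and $\kappa \in A$. For such a set define $r_A: 2^I \to 2^I$ by
$$r_A(x)(\xi)=x(\min \{\eta \in A: \eta \geq \xi\}).$$
This is a continuous group homomorphism. Moreover, $r_A(x)$ depends only on $x \upharpoonright A$ and agrees with $x$ on $A$. Since $r_A(u_\alpha)(\xi)=1$ exactly when some $\eta \in A$ satisfies $\xi \leq \eta<\alpha$, we have
\begin{equation} \label{retract}
r_A(u_\alpha)=u_\beta, \quad \text{where } \beta=\sup \{\eta+1: \eta \in A \cap \alpha\}.
\end{equation}
As $A$ is countable, $\beta \in S$. Thus $r_A[Y] \subset Y$.

Let $Q=(2^I)^\omega$ and let $R_A: Q \to Q$ be the map which applies $r_A$ to every coordinate. We call a set $Z \subset G^\omega$ \emph{invariant} if $R_A[Z] \subset Z$ for every admissible $A$.

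Recall that a space is \emph{Fr\'echet} if every point in the closure of a set is the limit of a sequence from that set. A space has \emph{countable extent} if its closed discrete subsets are countable. In a normal space of countable extent, every discrete family of non-empty closed sets is countable, and so the space is collectionwise normal (see \cite[2.1.14]{En}).

The next lemma uses a known technique, which descends from Corson's work on $\Sigma$-products \cite{Co}. See \cite{KM} for retractions induced by elementary submodels, and \cite{Tk}, \cite{Ro} for the normality of spaces with many such maps. The ordinals of countable cofinality are a standard example in this area (see \cite{Bu}). We give a direct proof of the case we need.

\begin{lemma} \label{LemInv}
Every invariant subspace $Z$ of $G^\omega$ is Fr\'echet, normal and of countable extent.
\end{lemma}

\begin{proof}
All closures in this proof are taken in $Q$. For a finite partial function $p$ from $\omega \times I$ to $2$, let
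$$[p]=\{x \in Q: x(n)(\xi)=p(n,\xi) \text{ for all } (n,\xi) \in \operatorname{dom}(p)\}.$$

Let $\theta$ be a large enough regular cardinal and let $M$ be any countable elementary submodel of $H(\theta)$ with $\kappa, Z \in M$. The set $A=M \cap I$ is admissible. Write $R=R_A$ and $P=R[Q]$. Restriction to $A$ in each coordinate is a continuous bijection from the compact space $P$ onto $(2^A)^\omega$. Note also that $p \in M$ if and only if $\operatorname{dom}(p) \subset \omega \times A$. Therefore:

\begin{enumerate}
\item[(a)] $P$ is metrizable, and the sets $[p] \cap P$ with $p \in M$ form a base for $P$.
\item[(b)] If $p \in M$ and $x \in Q$, then $x \in [p]$ if and only if $R(x) \in [p]$.
\end{enumerate}

Let $\alpha \in S \cap M$. If $\alpha$ is a successor, then its predecessor is in $A$. If $\operatorname{cf}(\alpha)=\omega$, then $A \cap \alpha$ is cofinal in $\alpha$. In both cases, and also when $\alpha=0$, formula \eqref{retract} gives $r_A(u_\alpha)=u_\alpha$. By elementarity, every element of $G \cap M$ is a finite sum of such functions $u_\alpha$, so it is fixed by $r_A$. All coordinates of a point of $G^\omega \cap M$ lie in $G \cap M$, and hence:

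\begin{enumerate}
\item[(c)] $R(x)=x$ for every $x \in G^\omega \cap M$. In particular $G^\omega \cap M \subset P$.
\end{enumerate}

Next we claim:

\begin{enumerate}
\item[(d)] If $E \in M$, $E \subset Z$ and $x \in \overline{E}$, then $R(x) \in \overline{E \cap M}$.
\end{enumerate}

Indeed, let $p \in M$ be such that $R(x) \in [p]$. By (b) we have $x \in [p]$, so $[p]$ meets $E$. By elementarity $[p]$ meets $E \cap M$, which is a subset of $P$ by (c). Now (d) follows from (a).

We apply these facts to three choices of $M$.

To see that $Z$ is Fr\'echet, let $E \subset Z$ and $x \in Z \cap \overline{E}$, and take $M$ with $x, E \in M$. By (c) and (d), $x=R(x)$ lies in the closure of $E \cap M$ in the metrizable space $P$. So a sequence from $E$ converges to $x$.

To see that $Z$ is normal, let $H_0$ and $H_1$ be disjoint closed subsets of $Z$, and take $M$ with $H_0, H_1 \in M$. Since $Z$ is invariant, $R$ maps $Z$ into $Z \cap P$. So (d) gives
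$$R[H_i] \subset Z \cap P \cap \overline{H_i}=H_i \cap P.$$
Choose disjoint open subsets $V_0, V_1$ of the metrizable space $Z \cap P$ with $H_i \cap P \subset V_i$. Then $Z \cap R^{-1}[V_0]$ and $Z \cap R^{-1}[V_1]$ are disjoint open subsets of $Z$ which contain $H_0$ and $H_1$ respectively.

Finally, let $D$ be closed and discrete in $Z$, and take $M$ with $D \in M$. Let $d \in D$. Since $D \cap M$ is closed in $Z$, invariance and (d) give $R(d) \in D \cap M$. By elementarity there is $p \in M$ with $[p] \cap D=\{R(d)\}$. By (b) we have $d \in [p]$, so $d=R(d) \in M$. Thus $D \subset M$, and $D$ is countable.
\end{proof}

The point of the construction is that the labelling of Lemma \ref{LemLabel} commutes with the maps $R_A$.

\begin{theorem} \label{ThmFrechet}
For every infinite cardinal $\kappa$ there is a dense subspace $X$ of $2^\kappa$ such that $|X|=\kappa$ and both $X$ and $X^\omega$ are collectionwise normal, Fr\'echet, ccc and of countable pseudocharacter.
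\end{theorem}

\begin{proof}
Let $G$ and $Y$ be as in Lemma \ref{LemGroup}, let $e=0$, and let $\varphi_n: Y^n \to G$ send an $n$-tuple to the sum of its terms. The ranges of these maps cover $G$, and they increase because $0=u_0 \in Y$. Let $X$ be the space given by Lemma \ref{LemLabel}. Then $|X|=\kappa$ and $\psi(X)=\omega$, and so $\psi(X^\omega)=\omega$ too. Moreover, $X$ is dense in $Q$, which is homeomorphic to $2^\kappa$. Being dense in Cantor cubes, $X$ and $X^\omega$ are ccc.

Let $A$ be admissible and let $y_1, \dots, y_n \in Y^n$. Write $y_j'$ for the result of applying $r_A$ to every term of $y_j$. By \eqref{retract} we have $y'_j \in Y^n$. Since $r_A$ is a homomorphism,
$$R_A(\Phi_n(y_1, \dots, y_n))=\Phi_n(y'_1, \dots, y'_n).$$
Hence $X$ is invariant. A bijection between $\omega \times \omega$ and $\omega$ then identifies $X^\omega$ with an invariant subspace of $G^\omega$ as well. By Lemma \ref{LemInv}, both spaces are Fr\'echet and collectionwise normal.
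\end{proof}

Taking $\kappa>\mathfrak{c}$, we get the answer to the question of Bell, Ginsburg and Woods.

\begin{corollary} \label{CorBGW}
There is a normal space $X$ such that $|X|>2^{wL(X)t(X)\psi(X)}$.
\end{corollary}

For $\kappa=\mathfrak{c}^+$ the space of Theorem \ref{ThmFrechet} has weight at most $\mathfrak{c}^+$. So in the theorem of Bella and Carlson on sequential spaces, quoted in the introduction, the hypothesis $\chi(X) \leq \mathfrak{c}$ cannot be relaxed to $\chi(X) \leq \mathfrak{c}^+$, even when points are $G_\delta$.

\section{Normal ccc spaces with a $G_\delta$-diagonal}

Recall that a normal space is \emph{perfectly normal} if all of its closed sets are $G_\delta$. One might hope to rescue the countable case of \eqref{BGWineq} by requiring closed sets, or the diagonal, to be $G_\delta$. We show that this does not help.

As in \cite{LST}, we verify the countable chain condition by estimating intersection numbers. A family of sets has \emph{intersection number at least $\epsilon$} if, for every finite sequence $U_1, \dots, U_r$ of its members, with repetitions allowed, some point lies in $U_j$ for at least $\epsilon r$ indices $j$. When $\epsilon>0$, such a family has no infinite disjoint subfamily. Kelley \cite{Ke} proved that a compact Hausdorff space carries a strictly positive Radon probability measure whenever its non-empty open sets can be divided into countably many families with positive intersection number.

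Two further ingredients of the next proof are classical. Indexing neighbourhoods by finite sets of two-colourings, and adding a level to make closed sets $G_\delta$, come from Bing's Examples G and H \cite{Bi}. The compactness argument for tightness is the one which shows that $C_p(K)$ is countably tight for compact $K$ (see \cite{Ar}). What we add is that the labels of each stage serve as variables at the later stages, so that colourings can be extended by recursion.

\begin{theorem} \label{ThmEmbed}
Every infinite normal space $Y$ is a closed subspace of a normal space $X$ such that:
\begin{enumerate}
\item \label{size} $|X|=|Y|$, and $X \setminus Y$ is a countable union of closed discrete subsets of $X$.
\item \label{local} $t(X)=t(Y)$ and $\psi(X)=\psi(Y)$.
\item \label{chain} $X$ is ccc, and $\beta X$ even carries a strictly positive measure.
\item \label{perfect} If $Y$ is hereditarily normal, or perfectly normal, then so is $X$.
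\end{enumerate}
\end{theorem}

\begin{proof}
We define pairwise disjoint sets $X_n$, for $n<\omega$, and write $X_{\leq n}$ for $X_0 \cup \dots \cup X_n$. Let $X_0=Y$. Given $X_{\leq n}$, let $X_{n+1}$ consist of one new point for each function from $2^{X_{\leq n}}$ to $2$ that depends on finitely many coordinates. We call this point the \emph{label} of the function. Put $X=\bigcup_{n<\omega} X_n$ and $X_{>n}=X \setminus X_{\leq n}$. Each $X_n$ has cardinality $|Y|$, so $|X|=|Y|$.

Let $K=2^X$ be the Cantor cube of \emph{all} functions from the set $X$ to $2$. If $y \in X_{n+1}$ is the label of $\tau$, define $\tau_y: K \to 2$ by $\tau_y(f)=\tau(f \upharpoonright X_{\leq n})$. Each $\tau_y$ is continuous. Conversely, a continuous function from $K$ to $2$ depends on finitely many coordinates, and hence:

\begin{enumerate}
\item[$(*)$] For every continuous $\tau: K \to 2$ and every $m<\omega$ there is $y \in X_{>m}$ with $\tau_y=\tau$.
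\end{enumerate}

For $x \in X$, a finite set $F \subset K$ and $m<\omega$, let
$$N(x,F,m)=\{y \in X_{>m}: \tau_y(f)=f(x) \text{ for all } f \in F\}.$$
Declare $U \subset X$ to be open if $U \cap Y$ is open in $Y$ and for every $x \in U$ there are $F$ and $m$ with $N(x,F,m) \subset U$. This defines a topology, because
$$N(x,F,m) \cap N(x,F',m')=N(x,F \cup F', \max\{m,m'\}).$$
The sets $N(x,F,m)$ themselves need not be open.

\medskip

\noindent {\bf The levels.} A set which contains some $X_{>m}$ and has an open trace on $Y$ is open. It follows that $X$ is $T_1$, that $Y$ is closed in $X$ and inherits its original topology, and that every subset of $X_n$ is closed when $n \geq 1$. This proves (\ref{size}).

Suppose that $H \subset X$ and $H \cap Y=\bigcap \mathcal{O}$, where $\mathcal{O}$ is a non-empty family of open subsets of $Y$. Then $H$ is the intersection of the open sets
$$O \cup (H \setminus Y) \cup X_{>m} \qquad (O \in \mathcal{O},\ m<\omega).$$
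Hence $\psi(X)=\psi(Y)$. For the same reason, if all closed subsets of $Y$ are $G_\delta$, then so are all closed subsets of $X$.

\medskip

\noindent {\bf Normality.} We prove that an open subspace $W$ of $X$ is normal whenever $W \cap Y$ is normal. The case $W=X$ shows that $X$ is normal. Since hereditary normality can be tested on open subspaces, the general case completes the proof of (\ref{perfect}).

Let $H_0$ and $H_1$ be disjoint relatively closed subsets of $W$. Choose disjoint open subsets $O_0, O_1$ of $W \cap Y$ with $H_i \cap Y \subset O_i$. We define $f \in K$ by recursion on the levels. On $Y$, let $f$ be the characteristic function of $O_1$. For $y \in X_{n+1}$, let
$$f(y)=\begin{cases}
0 & \text{if } y \in H_0, \\
1 & \text{if } y \in H_1, \\
\tau_y(f) & \text{otherwise.}
\end{cases}$$
The last clause makes sense because $\tau_y(f)$ depends only on $f \upharpoonright X_{\leq n}$. For $i=0,1$, put
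$$U_i=O_i \cup \{y \in W \setminus Y: f(y)=i\}.$$
Then $H_i \subset U_i \subset W$, and $f$ has constant value $i$ on $U_i$. In particular $U_0 \cap U_1=\emptyset$.

We check that $U_i$ is open. Its trace on $Y$ is the open set $O_i$. Let $x \in U_i$. Then $x$ lies in the open set $W \setminus H_{1-i}$, so there are $F$ and $m$ with $N(x,F,m) \subset W \setminus H_{1-i}$. Take any $y \in N(x,F \cup \{f\},m)$. Then $y \in W \setminus Y$ and $y \notin H_{1-i}$. If $y \in H_i$, then $f(y)=i$. If not, then $f(y)=\tau_y(f)=f(x)=i$. Thus $N(x,F \cup \{f\},m) \subset U_i$, as required.

\medskip

\noindent {\bf Tightness.} Let $\lambda=t(Y)$. Call a subset of $X$ \emph{$\lambda$-closed} if it contains the closure of each of its subsets of cardinality at most $\lambda$. For any $B \subset X$, the set $\bigcup \{\overline{C}: C \subset B,\ |C| \leq \lambda\}$ is $\lambda$-closed. So it is enough to show that every $\lambda$-closed set $E$ is closed.

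The set $E \cap Y$ is closed in $Y$, because $t(Y)=\lambda$. Hence, if $E$ is not closed, there is $x \notin E$ such that every set $N(x,F,m)$ meets $E$. Fix $k \geq 1$ and $m<\omega$. For $y \in E \cap X_{>m}$, the set
$$V_y=\{(f_1, \dots, f_k) \in K^k: \tau_y(f_j)=f_j(x) \text{ for } j=1, \dots, k\}$$
is open in $K^k$. By the choice of $x$, these sets cover $K^k$. By compactness there is a finite $E_{k,m} \subset E \cap X_{>m}$ such that the sets $V_y$ with $y \in E_{k,m}$ already cover $K^k$.

The countable set $C=\bigcup_{k,m} E_{k,m}$ then meets every $N(x,F,m)$, and hence every open set containing $x$. So $x \in \overline{C} \subset E$, a contradiction. This completes the proof of (\ref{local}).

\medskip

\noindent {\bf The chain condition.} For every non-empty open set $U$, choose $x_U$, $F_U$ and $m_U$ with $N(x_U,F_U,m_U) \subset U$. Define $p_U: F_U \to 2$ by $p_U(f)=f(x_U)$. Let $\mathcal{U}_k$ be the family of those $U$ for which $|F_U|=k$. We claim that $\mathcal{U}_k$ has intersection number at least $2^{-k}$.

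Let $U_1, \dots, U_r \in \mathcal{U}_k$ and let $F=F_{U_1} \cup \dots \cup F_{U_r}$. A uniformly random function from $F$ to $2$ extends a given $p_{U_j}$ with probability $2^{-k}$. So there is $h: F \to 2$ for which the set $J=\{j: p_{U_j} \subset h\}$ has at least $2^{-k}r$ elements. Since $F$ is a finite subset of a Cantor cube, $h$ extends to a continuous function $\tau: K \to 2$. By $(*)$ there is $y \in X_{>m}$ with $\tau_y=\tau$, where $m=\max_j m_{U_j}$. For every $j \in J$ we have
$$y \in N(x_{U_j},F_{U_j},m_{U_j}) \subset U_j.$$
This proves the claim, and it follows that $X$ is ccc. To get the measure, divide the non-empty open subsets of $\beta X$ according to the family $\mathcal{U}_k$ containing their trace on $X$, and apply Kelley's theorem. This proves (\ref{chain}).
\end{proof}

\begin{corollary} \label{CorPerfect}
For every infinite cardinal $\kappa$ there is a perfectly normal ccc space of cardinality $\kappa$ which has countable tightness and a $G_\delta$-diagonal.
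\end{corollary}

\begin{proof}
Apply Theorem \ref{ThmEmbed} to a discrete space of cardinality $\kappa$. The resulting space $X$ is a countable union of closed discrete sets, and hence so is $X^2$. Therefore every subset of $X^2$, including the complement of the diagonal, is an $F_\sigma$.
\end{proof}

Theorem \ref{ThmEmbed} also transfers other examples to the class of ccc spaces. Recall that a \emph{Dowker space} is a normal space which is not countably paracompact.

\begin{corollary}
In ZFC there is a hereditarily normal ccc Dowker space of cardinality $\mathfrak{c}$.
\end{corollary}

\begin{proof}
Balogh \cite{Ba} constructed in ZFC a hereditarily normal Dowker space of cardinality $\mathfrak{c}$. Apply Theorem \ref{ThmEmbed} to it, and note that countable paracompactness passes to closed subspaces.
\end{proof}

\section{Concluding remarks}

The spaces of Theorem \ref{ThmFrechet} are collectionwise normal and Fr\'echet. We close by showing that the first of these properties cannot be added to Corollary \ref{CorPerfect}, and that consistently the second cannot be added either.

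Recall that a space is \emph{collectionwise Hausdorff} if the points of every closed discrete set have pairwise disjoint open neighbourhoods. The \emph{Product Measure Extension Axiom} (PMEA) states that, for every set $D$, the usual product measure on $2^D$ extends to a $\mathfrak{c}$-additive measure defined on all subsets of $2^D$. Kunen proved that it is consistent relative to a strongly compact cardinal (see \cite{Fl}).

The following theorem only assembles known arguments. Its first part rests on \cite{GW}. Its second part is a variant of Nyikos' use of PMEA \cite{Ny} (compare \cite{Jun}).

\begin{theorem} \label{ThmLimits}
Let $X$ be a normal weakly Lindel\"of space which is perfectly normal or has a $G_\delta$-diagonal. Then $|X| \leq \mathfrak{c}$ in each of the following cases:
\begin{enumerate}
\item \label{cwh} $X$ is collectionwise Hausdorff.
\item \label{seq} $X$ is sequential and PMEA holds.
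\end{enumerate}
\end{theorem}

\begin{proof}
Assume (\ref{cwh}). Let $D$ be closed and discrete, and choose pairwise disjoint open sets $U_d \ni d$, for $d \in D$. By normality there is an open set $V$ with $D \subset V \subset \overline{V} \subset \bigcup_{d \in D} U_d$. Every member of the open cover $\{U_d: d \in D\} \cup \{X \setminus \overline{V}\}$ meets at most one of the non-empty open sets $V \cap U_d$. As $X$ is weakly Lindel\"of, $D$ is countable. So the extent $e(X)$ is countable.

If $X$ has a $G_\delta$-diagonal, we use the theorem of Ginsburg and Woods \cite{GW} that $|X| \leq 2^{e(X)}$ for $T_1$ spaces with a $G_\delta$-diagonal. If $X$ is perfectly normal, then every discrete subspace, being open in its closure, is a countable union of closed discrete sets. So the spread $s(X)$ is countable, and we use the Hajnal--Juh\'asz inequality $|X| \leq 2^{s(X)\psi(X)}$ for $T_1$ spaces (see \cite{Ju}).

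Now assume (\ref{seq}). We show that (\ref{cwh}) holds. Let $D$ be closed and discrete and let $\mu$ be a measure on $2^D$ given by PMEA. Extend each $a \in 2^D$ to a continuous function $h_a: X \to [0,1]$, and define a pseudometric on $X$ by
$$\rho(x,y)=\int |h_a(x)-h_a(y)| \, d\mu(a).$$
By dominated convergence each function $\rho(x,\cdot)$ is sequentially continuous, and hence continuous. Distinct points of $D$ are at distance $1/2$. So the open $\rho$-balls of radius $1/4$ around them are pairwise disjoint open subsets of $X$.
\end{proof}

\begin{question}
Is it consistent that there is a perfectly normal Fr\'echet ccc space of cardinality greater than $\mathfrak{c}$?
\end{question}

The spaces constructed for Theorem \ref{ThmFrechet} and Corollary \ref{CorPerfect} are meager in themselves, because the sets $X_n$ are nowhere dense. On the other hand, the spaces with a $\pi$-base of sets with compact closure, for which \eqref{BGWineq} was proved in \cite{BC}, are Baire.

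\begin{question}
Does $|X| \leq 2^{wL(X)t(X)\psi(X)}$ hold for every normal Baire space $X$?
\end{question}

\end{document}
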